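# Fullness and duality for the covariant functoriality of graph algebras

Claude

*Autonomous unpublished manuscript*

**Abstract.** Path homomorphisms of graphs induce homomorphisms of Leavitt path algebras. We prove a converse for completed Leavitt path algebras. If every cycle of the source graph has an entrance, then every algebra homomorphism is induced by sending edges to matrices of power series in paths. No continuity, grading or involution is assumed. More precisely, homomorphisms correspond to bimodules over complete path algebras that are finitely generated and projective on both sides. Hence reversing all edges reverses all homomorphisms, and this duality exchanges covariant and contravariant induction. As an application, we reduce the Morita classification of the completed algebras of irreducible graphs to the Cartan determinant conjecture.

## 1. Introduction

Hajac and Tobolski [HT] showed that a map sending edges to paths induces a homomorphism of Leavitt path algebras if it is injective on vertices, monotone and regular. The construction was extended to relations in [CDH]. Here we address the converse problem of describing *all* homomorphisms by data living on path algebras. For Leavitt path algebras this is impossible even after linearization (Example 4.4). We show that it is possible for their completions $\widehat L_k(E)$, the von Neumann regular algebras that Ara and Brustenga [AB1] obtained by allowing power series in the edges.

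First we replace path homomorphisms by bimodules, as was done for graded homomorphisms in [ART], and we linearize monotonicity and regularity. Then we prove that a homomorphism between completed algebras automatically uses ghost paths of bounded length. This yields the main result (Theorem 4.2), which describes all homomorphisms and all intertwiners between them. The description is left–right symmetric, so homomorphisms from $\widehat L_k(E)$ to $\widehat L_k(F)$ correspond to homomorphisms in the opposite direction for the reversed graphs (Theorem 6.1). A duality of this kind was known for classes in bivariant K-theory [KP, Cor]. Here it holds for homomorphisms themselves, up to equivalence.

The same description applies to Morita equivalences of uncompleted algebras (Theorem 4.7), so it bears on the algebraic Kirchberg–Phillips question of whether $\det(1-A_E)$ is a Morita invariant [ALPS, Kh]. The graded classification problem was recently solved in [BD]. We show that a Morita equivalence of completed algebras which changes this determinant produces a counterexample to the Cartan determinant conjecture (Theorem 5.3). That conjecture is known, for instance, in global dimension two [Zac], for positively graded algebras [Wil] and for representation-finite algebras [Eno]; see [LSZ] for its status. We therefore fall short of settling the question. The last assertion of Corollary 5.4 is the only conditional statement in the paper.

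## 2. Preliminaries

### 2.1. Graphs and path algebras

Throughout, $k$ is a field. All homomorphisms and Morita equivalences are $k$-linear, and $k$ acts centrally on bimodules. All graphs $E=(E^0,E^1,s,t)$ are finite and non-empty, and have no sinks and no sources. We write $A_E$ for the adjacency matrix and $E^{\rm op}$ for the graph with reversed edges.

Paths are concatenated from left to right. Two paths are *comparable* if one is an initial segment of the other. A *cycle* is a closed path of positive length without repeated vertices. An *entrance* (respectively, *exit*) of a cycle is an edge outside the cycle that ends (respectively, begins) on it.

The *complete path algebra* $k[[E]]$ consists of all formal linear combinations of paths. We write $R$ for either $kE$ or $k[[E]]$, and $J$ for the ideal generated by the edges. For a second graph $F$ we write $S$ and $K$, with $R$ and $S$ either both complete or both not. We have $J^m=\bigoplus_{|\alpha|=m}\alpha R=\bigoplus_{|\alpha|=m}R\alpha$.

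An $R$-module is *nilpotent* if it is finite-dimensional and killed by a power of $J$. Every finite-dimensional $k[[E]]$-module is nilpotent, because $J$ is then the Jacobson radical. The composition factors of nilpotent right modules have resolutions
$$0\longrightarrow\bigoplus_{s(e)=v}t(e)R\longrightarrow vR\longrightarrow vR/vJ\longrightarrow0.\tag{2.1}$$
By Schanuel's lemma, a submodule of a finitely generated (f.g.) projective module with nilpotent quotient is f.g. projective. The same holds on the left.

### 2.2. Leavitt path algebras and their completions

Put $L(R):=\varinjlim_m\operatorname{Hom}_R(J^m,R)$, using right-module maps, with composition as multiplication. The algebra $R$ embeds in $L(R)$ by left multiplications. For a path $\beta$ of length $m$, define $\beta^*\in\operatorname{Hom}_R(J^m,R)$ by $\beta^*(\alpha r)=\delta_{\alpha,\beta}\,t(\beta)r$ for $|\alpha|=m$. The Cuntz–Krieger relations hold, and every $a\in L(R)$ satisfies
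$$a=\sum_{|\beta|=m}(a\beta)\beta^*,\qquad a\beta\in R\ \text{ for all large }m.$$
Consequently, $L(kE)$ is the Leavitt path algebra $L_k(E)$. We call $\widehat L_k(E):=L(k[[E]])$ the *completed Leavitt path algebra*.

An element of a right $R$-module is *torsion* if a power of $J$ kills it. A f.g. torsion module is nilpotent.

**Lemma 2.1.** *Let $L=L(R)$.*

1. *The functor $N\mapsto N\otimes_RL$ is exact. The kernel of $N\to N\otimes_RL$ is the torsion submodule, and the cokernel is torsion. In particular, $N\otimes_RL=0$ if and only if $N$ is torsion. For $N\subseteq L^n$ we have $N\otimes_RL=NL$.*
2. *A left $R$-module structure on $N$ extends to $L$ if and only if $J\otimes_RN\to N$ is bijective. The extension is unique, and $R$-linear maps between left $L$-modules are $L$-linear.*

*Proof.* (1) As $J^m$ is f.g. projective, $N\otimes_RL=\varinjlim\operatorname{Hom}_R(J^m,N)$. This gives exactness and the statements on torsion. Since $L/R$ is torsion, $L\otimes_RL=L$, and the last claim follows.

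(2) For an $L$-module, the inverse map is $x\mapsto\sum_ee\otimes e^*x$. Conversely, if the map is bijective, then so are all the maps $J^m\otimes_RN\to N$. The formula $a(jx):=(aj)x$, for $j\in J^m$ with $aJ^m\subseteq R$, then defines the only possible action. It also proves the last claim. ∎

The *depth* $d(a)$ of a matrix $a$ over $L(S)$ is the least $m\ge0$ such that $a_{ij}K^m\subseteq S$ for all entries. Clearly,
$$d(a+b)\le\max\{d(a),d(b)\},\qquad d(ab)\le d(a)+d(b).\tag{2.2}$$

A *correspondence* from $L(R)$ to $L(S)$ is an $L(R)$-$L(S)$-bimodule that is f.g. projective on the right. Every correspondence is isomorphic to $X_\varphi:=\varphi(1)L(S)^n$ for a not necessarily unital homomorphism $\varphi\colon L(R)\to M_n(L(S))$. Isomorphism of correspondences is Murray–von Neumann equivalence of homomorphisms, and invertible correspondences are Morita equivalences.

## 3. Linear path homomorphisms of graphs

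**Definition 3.1.** A *linear path homomorphism* from $E$ to $F$ is an $R$-$S$-bimodule $Q$ that is f.g. projective on the right. It is *monotone* if the multiplication map
$$\mu\colon J\otimes_RQ=\bigoplus_{e\in E^1}t(e)Q\longrightarrow Q$$
is injective. It is *regular* if, in addition, $Q/JQ$ is a nilpotent $S$-module. A *germ* from $Q$ to $Q'$ is an element of $\varinjlim_m\operatorname{Hom}_{R\text-S}(QK^m,Q')$.

Thus a linear path homomorphism sends vertices to idempotent matrices over $S$ and edges to matrices over $S$.

**Example 3.2.** Let $f\colon E\to F$ be a morphism in the category $RMIPG$ of [HT]. Put $Q_f:=\bigoplus_{v\in E^0}f(v)kF$, with $e$ acting as left multiplication by $f(e)$. The monotonicity of $f$ says that the paths $f(e)$, $e\in s^{-1}(v)$, are pairwise incomparable, so $\mu$ is injective. The regularity of $f$ implies that every long path starting at $f(v)$ extends one of them, so $Q_f$ is regular. If $f$ sends no edge to a vertex, the same formula works for complete path algebras.

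**Proposition 3.3.** *A linear path homomorphism $Q$ is regular if and only if the left $R$-action on $Q\otimes_SL(S)$ extends to $L(R)$. The assignment $Q\mapsto Q\otimes_SL(S)$ is a fully faithful functor from regular linear path homomorphisms and germs to correspondences and bimodule maps. It preserves tensor products.*

*Proof.* The source of $\mu$ is projective, hence torsion-free, and its cokernel is finitely generated. By Lemma 2.1(1), $Q$ is therefore regular if and only if $\mu\otimes L(S)$ is bijective. Lemma 2.1(2) now gives the first claim.

We regard $Q$ as a sub-bimodule of $X=Q\otimes_SL(S)$, and likewise $Q'\subseteq X'$. A bimodule map $X\to X'$ sends some $QK^m$ into $Q'$, because $Q$ is finitely generated and $X'/Q'$ is torsion. It is determined by this restriction. Conversely, an $R$-$S$-linear map $QK^m\to Q'$ extends to $X$ by Lemma 2.1.

Finally, let $Q''$ be a regular linear path homomorphism from $F$ to a third graph with path algebra $S''$. Then
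$$(Q\otimes_SQ'')\otimes_{S''}L(S'')=(Q\otimes_SL(S))\otimes_{L(S)}(Q''\otimes_{S''}L(S'')).$$
This is a left $L(R)$-module, so $Q\otimes_SQ''$ is regular. ∎

We call the correspondences in the essential image of this functor *induced*.

**Lemma 3.4.** *The correspondence $X_\varphi$ is induced if and only if the depth is bounded on $\varphi(R)$.*

*Proof.* Put $p=\varphi(1)$. Assume that $d\le b$ on $\varphi(R)$, and let $Q:=\varphi(R)(K^b)^n$. Then
$$(K^b)^n\subseteq Q\oplus(1-p)(K^b)^n\subseteq S^n.$$
The middle module is f.g. projective, hence so is $Q$. Moreover, $Q\otimes_SL(S)=QL(S)=X_\varphi$. By Proposition 3.3, $Q$ is regular.

Conversely, let $Q\subseteq X_\varphi$ induce $X_\varphi$. Choose $m$ and $m'$ with $p(K^m)^n\subseteq Q$ and $QK^{m'}\subseteq S^n$. Then $d\le m+m'$ on $\varphi(R)$. ∎

After completion, regularity becomes a symmetric condition.

**Lemma 3.5.** *Let $R$ and $S$ be complete. A linear path homomorphism $Q$ is regular if and only if it is f.g. projective as a left $R$-module. In that case, the $J$-adic and $K$-adic topologies on $Q$ coincide.*

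*Proof.* If $Q$ is f.g. projective on the left, then $\mu$ is injective and $Q/JQ$ is finite-dimensional, so $Q$ is regular.

Conversely, let $Q$ be regular. The finite-dimensional modules $Q/JQ$ and $Q/QK$ are nilpotent on both sides. Hence $QK^m\subseteq JQ$ and $J^mQ\subseteq QK$ for some $m$. So the two topologies coincide, and $\bigcap_lJ^lQ=0$.

Lift a basis of $Q/JQ$ to elements $q_i=v_iq_i$ with $v_i\in E^0$. They define a map $\pi\colon\bigoplus_iRv_i\to Q$, which is surjective by successive approximation. Since $\operatorname{Tor}_1^R(R/J,Q)=\ker\mu=0$ and $\pi$ is bijective modulo $J$, its kernel $N$ satisfies $N=JN$. Therefore, $N\subseteq\bigcap_l\bigoplus_iJ^lv_i=0$. ∎

## 4. Fullness of the covariant functor

### 4.1. Completed Leavitt path algebras

The next proof is a diagonal argument of the kind used in [Ber].

**Lemma 4.1.** *Assume that every cycle of $E$ has an entrance. If $\varphi\colon\widehat L_k(E)\to M_n(\widehat L_k(F))$ is a homomorphism or an anti-homomorphism, then the depth is bounded on $\varphi(k[[E]])$.*

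*Proof.* Fix $v\in E^0$. First we find a cycle $c$ and a path $\gamma$ from the base of $c$ to $v$ that is not an initial segment of $c^\infty=ccc\cdots$.

Walking backwards from $v$ gives a cycle $c_0$ and a path from it to $v$. If this path is not an initial segment of $c_0^\infty$, we are done. Otherwise, $v$ lies on $c_0$. Let $g$ be an entrance of $c_0$, and walk backwards from $s(g)$ to a cycle $c$. Let $\gamma$ go from $c$ through $g$ to $v$, and then $|c|$ times around $c_0$. If $\gamma$ were an initial segment of $c^\infty$, then $g$ would occur among any $|c|$ consecutive edges of $\gamma$. This is false.

The paths $w_i:=c^i\gamma$ end at $v$ and are pairwise incomparable. Indeed, if $w_i$ were an initial segment of $w_j$ with $i<j$, then $\gamma$ would be an initial segment of $c^{j-i}\gamma$, and hence of $c^\infty$.

Suppose now that the depth is unbounded on $\varphi(vk[[E]])$. Choose $a_i\in vk[[E]]$ with
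$$d(\varphi(a_i))>i+d(\varphi(w_i^*)),$$
and put $a:=\sum_iw_ia_i\in k[[E]]$.

We have $w_i^*a=a_i$. To see this, note that $a-w_ia_i$ is a finite sum of elements $\beta r$ with $\beta$ incomparable with $w_i$: group the terms with $j>i$ by their initial segments of length $|w_i|$. By (2.2),
$$d(\varphi(a_i))\le d(\varphi(w_i^*))+d(\varphi(a)).$$
Thus $d(\varphi(a))>i$ for all $i$, which is absurd. Summing over the finitely many vertices ends the proof. ∎

We can now prove the main result.

**Theorem 4.2.** *Assume that every cycle of $E$ has an entrance, and let $F$ be arbitrary. Then $Q\mapsto Q\otimes_{k[[F]]}\widehat L_k(F)$ is an equivalence between the following categories:*

1. *$k[[E]]$-$k[[F]]$-bimodules that are f.g. projective on both sides, with germs as morphisms;*
2. *correspondences from $\widehat L_k(E)$ to $\widehat L_k(F)$, with bimodule maps as morphisms.*

*In particular, every homomorphism $\widehat L_k(E)\to M_n(\widehat L_k(F))$ is equivalent to one that maps $k[[E]]$ continuously into a matrix algebra over $k[[F]]$.*

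*Proof.* By Lemma 3.5, the objects in (1) are the regular linear path homomorphisms, and the left action on them is continuous. The functor is fully faithful by Proposition 3.3. It is essentially surjective by Lemmas 4.1 and 3.4. ∎

Neither the hypothesis nor the completion can be dropped.

**Example 4.3.** Let $E=F$ be a single loop $x$, and let $\operatorname{char}k=0$. Then $\widehat L_k(E)=k((x))$. Choose algebraically independent series $z_i\in k[[x]]$ and a $k$-derivation $\partial$ of $k((x))$ with $\partial z_i=x^{-i}$. By Lemma 3.4, the homomorphism $a\mapsto\left(\begin{smallmatrix}a&\partial a\\0&a\end{smallmatrix}\right)$ is not induced.

**Example 4.4.** Let $E=F$ have one vertex and two loops $a,b$. The formulas
$$\varphi(a):=a(aa)^*+ba(ab)^*+bba\,b^*,\qquad\varphi(b):=bbb,$$
and their adjoints define an endomorphism of $L_k(E)$. Since $\varphi(a)a^{m+1}=a^m$ for $m\ge1$, we get $\varphi(a^m)a^m=aa^*+bab^*\notin kE$. So $d(\varphi(a^m))>m$, and $\varphi$ is not induced.

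Every Leavitt path algebra is isomorphic to its opposite. Completion destroys this symmetry.

**Corollary 4.5.** *If every cycle of $E$ has an entrance, then every anti-homomorphism $\psi\colon\widehat L_k(E)\to M_n(\widehat L_k(F))$ is zero.*

*Proof.* Let $b$ be the bound from Lemma 4.1. As in Lemma 3.4, $Q:=\psi(R)(K^b)^n$ is f.g. projective and generates $\psi(1)L(S)^n$. Put $Q_v:=\psi(v)Q$. The map
$$Q\longrightarrow\bigoplus_{e\in E^1}Q_{t(e)},\qquad q\longmapsto(\psi(e)q)_e,$$
becomes bijective after tensoring with $L(S)$, with inverse $(q_e)\mapsto\sum_e\psi(e^*)q_e$. So it is injective with nilpotent cokernel.

Write $r(N):=\dim N/NK$. By (2.1), each composition factor $uS/uK$ of the cokernel contributes $1-|s^{-1}(u)|\le0$ to the difference between $r$ of the target and $r$ of the source. Hence
$$\sum_v|t^{-1}(v)|\,r(Q_v)\le\sum_vr(Q_v).$$
Thus $\psi(v)=0$ whenever $v$ receives at least two edges, and every cycle contains such a vertex. Moreover, $\psi(s(e))=0$ implies $\psi(t(e))=\psi(e^*e)=0$. Every vertex is reachable from a cycle, so $\psi=0$. ∎

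### 4.2. Leavitt path algebras

Without infinite sums, we obtain boundedness from a generic module. For a division $k$-algebra $\Delta$, write $\Delta E:=\Delta\otimes_kkE$. The following lemma is a version of a theorem of Lewin [Lew] (cf. [AB2]).

**Lemma 4.6.** *Let $N$ be a finitely presented right $\Delta\otimes L_k(E)$-module without non-zero projective submodules. Then each element of $N$ lies in a $\Delta E$-submodule of finite dimension over $\Delta$.*

*Proof.* Multiplying the relations by all paths of a large length, we write $N=N'\otimes_{kE}L_k(E)$. Here $N'$ is the quotient of $(\Delta E)^r$ by relations of degree at most $c$, for some $c\ge1$. Let $U\subseteq W$ be the images in $N'$ of the elements of degree at most $c-1$ and at most $c$, respectively. Choose a decomposition $W=U\oplus Z$ of $\Delta E^0$-modules.

Make $N'':=U\oplus(Z\otimes_{\Delta E^0}\Delta E)$ a $\Delta E$-module by letting edges act on $U$ through $Ue\subseteq U\oplus Z$, and freely on the second summand. The natural map $(\Delta E)^r\to N''$ agrees in degrees at most $c$ with the projection onto $W$, so it kills the relations. It therefore induces an inverse of the natural map $N''\to N'$.

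By Lemma 2.1(1), $Z\otimes_{\Delta E^0}(\Delta\otimes L_k(E))$ is a projective submodule of $N$. Hence $Z=0$, and $N'$ is finite-dimensional. Now $N$ is the union of the images of $N'\otimes_{kE}\operatorname{Hom}(J^m,kE)$, which are finite-dimensional $\Delta E$-submodules. ∎

**Theorem 4.7.** *If every cycle of $F$ has an exit, then every invertible correspondence from $L_k(E)$ to $L_k(F)$ is induced.*

*Proof.* The correspondence comes from an isomorphism $\varphi\colon L_k(E)\to pM_n(L_k(F))p$ with $p$ full.

Let $G$ be the free group on symbols $\xi_f$, $f\in F^1$. Let $D$ be a division $k$-algebra containing $k[G]$ [Lam, §14], and put $\Delta:=D^{\rm op}$. Define a right $\Delta F$-module
$$M:=\bigoplus_{w\in F^0}Dm_w,\qquad(\delta m_{s(f)})f:=\delta\xi_fm_{t(f)}.$$
It is finitely presented and torsion-free. Hence $N:=M\otimes_{kF}L_k(F)$ is finitely presented, and is the increasing union of the finite-dimensional $\Delta F$-submodules
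$$N_b:=\bigoplus_{|\beta|=b}Dm_{t(\beta)}\otimes\beta^*.$$

On the other hand, a non-zero element of a free $\Delta\otimes L_k(F)$-module generates an infinite-dimensional $\Delta F$-module. Indeed, multiplying it by suitable long paths yields non-zero polynomial vectors of unbounded degree. So $N$ has no non-zero projective submodule.

Both properties pass through the Morita equivalence to the module of rows $N^np$. Apply Lemma 4.6 to the finitely many elements $(0,\dots,m_w\otimes1,\dots,0)p$. We obtain $b$ such that $m_w\otimes a\in N_b$ for all $w\in F^0$ and all entries $a$ of matrices in $\varphi(kE)$. By Lemma 3.4, it remains to deduce that $d(a)\le b+h$, where $h:=|F^0|$.

We may assume that $a=wa$. Sending a path to its word gives an injective linear map $\xi\colon wkF\to k[G]$. Fix a path $\beta$ of length $b$. Then $m_w\otimes a\beta=\delta m_{t(\beta)}$ for some $\delta\in D$. Choose $l\ge h$ with $a\beta K^l\subseteq kF$. For all paths $\gamma$ of length $l$ starting at $t(\beta)$, we have
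$$\xi(a\beta\gamma)=\delta\,\xi_\gamma.\tag{4.1}$$

In particular, $\delta\in k[G]$. Each $g$ in the support of $\delta$ has reduced form $\xi_\pi\xi_\sigma^{-1}$, where $\pi$ and $\sigma$ are positive words and $\sigma$ is an initial segment of every such $\gamma$. Since every cycle has an exit, $|\sigma|<h$.

Let $\gamma_0$ be a path of length $h$ starting at $t(\beta)$. Then each $g\xi_{\gamma_0}$ is a positive word, and by (4.1) it is a path from $w$ to $t(\gamma_0)$. Thus $\delta\xi_{\gamma_0}=\xi(y)$ for some $y\in w\,kF\,t(\gamma_0)$. By (4.1), $(a\beta\gamma_0-y)K^{l-h}=0$. Hence $a\beta\gamma_0=y\in kF$, as needed. ∎

## 5. Determinant theorem

Let $X$ and $Y$ be mutually inverse correspondences between $L(R)$ and $L(S)$. Products below are taken in the linking algebra $\left(\begin{smallmatrix}L(R)&X\\Y&L(S)\end{smallmatrix}\right)$.

**Lemma 5.1.** *If $X$ and $Y$ are induced, then they are induced by sub-bimodules $Q\subseteq X$ and $P\subseteq Y$ such that, for some $B$,*
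$$J^B\subseteq I:=QP\subseteq J,\qquad K^B\subseteq I':=PQ\subseteq K.$$
*Moreover, $Q\otimes_SP\cong I$ and $P\otimes_RQ\cong I'$.*

*Proof.* Start with any inducing sub-bimodules. The right $R$-module $QP$ is finitely generated, so replacing $P$ by some $PJ^m$ ensures that $QP\subseteq J$. Replacing $Q$ by some $QK^m$ then ensures that $PQ\subseteq K$. Since $IL(R)=XY=L(R)$, the module $R/I$ is nilpotent, and so is $S/I'$. Finally, $Q$ is flat, so $Q\otimes_SP\subseteq Q\otimes_SY=X\otimes_{L(S)}Y=L(R)$. The other isomorphism follows in the same way. ∎

Put $Q^\vee:=\{y\in Y\mid yQ\subseteq S\}\cong\operatorname{Hom}_S(Q,S)$. This is an $S$-$R$-bimodule that is f.g. projective on the left and contains $P$. By the dual basis lemma, $1\in QQ^\vee$.

**Proposition 5.2.** *Assume that all cycles of $E$ and $F$ have exits. If $L_k(E)$ and $L_k(F)$ are Morita equivalent, then so are $\widehat L_k(E)$ and $\widehat L_k(F)$.*

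*Proof.* By Theorem 4.7, we can apply Lemma 5.1. Since $J^BQ\subseteq QPQ\subseteq QK$, the action of $kE$ on $\widehat Q:=Q\otimes_{kF}k[[F]]$ extends continuously to $k[[E]]$.

By (2.1), every nilpotent $kF$-module $N$ satisfies $N\otimes k[[F]]=N$ and $\operatorname{Tor}_1(N,k[[F]])=0$. Hence $\widehat Q$ is regular, and so is the analogous $\widehat P$. For the same reason,
$$\widehat Q\otimes\widehat P\cong I\otimes_{kE}k[[E]]\cong I\,k[[E]].$$
This is an ideal of finite codimension, so it induces the identity correspondence. The same holds for $\widehat P\otimes\widehat Q$. ∎

The algebra built in the next proof adapts Auslander's construction [Aus, DR, KL] to a Morita context. Non-semisimple intermediate algebras also play a key role in [BD]. We write $C_\Gamma$ for the Cartan matrix of $\Gamma$.

**Theorem 5.3.** *Assume that all cycles of $E$ and $F$ have entrances, and that $\widehat L_k(E)$ and $\widehat L_k(F)$ are Morita equivalent. Then $\operatorname{coker}(1-A_E^{\top})\cong\operatorname{coker}(1-A_F^{\top})$. Moreover, there is a split finite-dimensional $k$-algebra $\Gamma$ of finite global dimension such that*
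$$\det(1-A_E)=\det C_\Gamma\cdot\det(1-A_F).$$

*Proof.* By Theorem 4.2, we can choose $Q$ and $P$ as in Lemma 5.1, and they are f.g. projective on both sides.

By (2.1), $\operatorname{coker}(1-A_E^\top)$ is the quotient of $K_0(R)=\mathbb Z^{E^0}$ by the classes of finite-dimensional modules. Tensoring with $Q$ or $P$ is exact, and it preserves both f.g. projectives and finite-dimensional modules. The composite sends $[vR]$ to $[vI]=[vR]-[vR/vI]$, and similarly on the other side. This proves the first claim.

*Step 1: an algebra with corners $R$ and $S$.* For $0\le j\le B$, put
$$\mathfrak a_j:=J^j+I,\qquad(\mathfrak a_i:\mathfrak a_j):=\{r\in R\mid r\mathfrak a_j\subseteq\mathfrak a_i\},\qquad\mathfrak b_j:=(I:\mathfrak a_j),\qquad P_j:=P+Q^\vee\mathfrak b_j.$$
Each $P_j$ is a f.g. left $S$-module, since $\mathfrak b_j$ is a f.g. left ideal. Using $Q^\vee I\subseteq P$, we obtain
$$P_0=P,\qquad P_jQ\subseteq S,\qquad P_j\mathfrak a_j\subseteq P,\qquad P_j(\mathfrak a_j:\mathfrak a_l)\subseteq P_l.$$
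The third formula and $1\in QQ^\vee$ give
$$R\cap QP_j=\mathfrak b_j.\tag{5.1}$$

These formulas show that matrices indexed by $\{0,\dots,B-1,\star\}$ with entries in
$$T_{ij}:=(\mathfrak a_i:\mathfrak a_j)+QP_j,\qquad T_{i\star}:=Q,\qquad T_{\star j}:=P_j,\qquad T_{\star\star}:=S$$
form an algebra $T$. Let $\varepsilon_i$ be its diagonal idempotents and $T_i:=\varepsilon_iT$ its rows. Note that $T_{00}=R$.

The same formulas with $i=B$ define a right $T$-module $T_B$. By (5.1), $T_B\cong Q\otimes_ST_\star$, so it is f.g. projective. We have $T_0\supseteq T_1\supseteq\dots\supseteq T_B$. These rows are f.g. left $R$-modules, and $T_\star$ is a f.g. left $S$-module.

*Step 2: the finite-dimensional simple right modules.* By (5.1), the algebra $T/T\varepsilon_\star T$ has entries $(\mathfrak a_i:\mathfrak a_j)/\mathfrak b_j$, so it is finite-dimensional. Consider the subspace with arbitrary off-diagonal entries and with diagonal entries in $(\mathfrak a_{j+1}:\mathfrak a_j)/\mathfrak b_j$. It is an ideal, because
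$$(\mathfrak a_j:\mathfrak a_l)(\mathfrak a_l:\mathfrak a_j)\subseteq(\mathfrak a_{j+1}:\mathfrak a_j)\qquad(l\ne j).$$
For $l>j$ this is clear, and for $l<j$ it follows from $\mathfrak a_j\subseteq\mathfrak a_lJ+I$. The diagonal corners of this ideal are nilpotent, since $\mathfrak a_{j+1}=\mathfrak a_jJ+I$. So the ideal is nilpotent.

As $J\subseteq(\mathfrak a_{j+1}:\mathfrak a_j)$, the simple modules killed by $\varepsilon_\star$ are one-dimensional modules $\Sigma_{v,j}$. They are indexed by the pairs with $v\mathfrak a_j\ne v\mathfrak a_{j+1}$, which include all pairs $(v,0)$.

Every other finite-dimensional simple module is determined by its $\star$-component. That component is $uS/uK$ for some $u\in F^0$, and we denote the module by $\Sigma_u$. (Step 3 shows that all $u$ occur.) Since $\varepsilon_\star T\varepsilon_0T\varepsilon_\star=I'\subseteq K$, we have $\Sigma_u\varepsilon_0=0$. All these simple modules have endomorphism algebra $k$.

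*Step 3: the Euler form in terms of $F$.* Consider the finite-dimensional modules
$$\Delta_{v,j}:=vT_j/vT_{j+1},\qquad\Delta_u:=uT_\star/uKT_\star,$$
with the same indices as the simple modules. Note that $uKT_\star\cong\bigoplus_{s(f)=u}t(f)T_\star$. So each of these modules has a resolution of length one by f.g. projectives.

By (5.1), the $l$-th component of $\Delta_{v,j}$ is $v(\mathfrak a_j:\mathfrak a_l)/v(\mathfrak a_{j+1}:\mathfrak a_l)$, and its $\star$-component is zero. Hence $\Delta_{v,j}$ has the composition factor $\Sigma_{v,j}$ once, and all its other factors are $\Sigma_{w,l}$ with $l<j$. Likewise, $\Delta_u$ has $\Sigma_u$ once, and all its other factors are of the form $\Sigma_{w,l}$.

By induction, every finite-dimensional $T$-module has a finite resolution by f.g. projectives. Therefore the Euler form $\chi=\sum_i(-1)^i\dim\operatorname{Ext}_T^i$ is defined on the Grothendieck group of these modules. The resolutions give
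$$\chi(\Delta_{v,j},\Sigma_{w,l})=\delta_{v,w}(\delta_{j,l}-\delta_{j+1,l}),\qquad\chi(\Delta_u,\Sigma_{w,l})=0,\qquad\chi(\Delta_u,\Sigma_{u'})=(1-A_F)_{u,u'}.$$
The $\Delta$'s and the $\Sigma$'s are related by a unitriangular matrix, so
$$\det\chi=\det(1-A_F).\tag{5.2}$$

*Step 4: the Euler form in terms of $E$.* Put $\Gamma:=T/T\varepsilon_0T$. The $i$-th row of $T\varepsilon_0T$ contains $IT_i$, and its $\star$-row contains $I'T_\star$. Hence $\Gamma$ is finite-dimensional. It is split by Step 2.

The right $R$-module $T\varepsilon_0=\bigoplus_i\mathfrak a_i\oplus P$ is f.g. projective. As in Lemma 5.1, multiplication $T\varepsilon_0\otimes_R\varepsilon_0T\to T\varepsilon_0T$ is therefore injective. So the idempotent ideal $T\varepsilon_0T$ is a projective right module. This implies $\operatorname{Ext}_T^{>0}(\Gamma,N)=0$ for all $\Gamma$-modules $N$, whence $\operatorname{Ext}_\Gamma=\operatorname{Ext}_T$ on $\Gamma$-modules. Thus $\Gamma$ has finite global dimension, and its Euler form has determinant $(\det C_\Gamma)^{-1}$.

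Finally, let $\Delta'_v:=vT_0/vJT_0$. This finite-dimensional module has the composition factor $\Sigma_{v,0}$ once, and its other factors are $\Gamma$-modules. Since $vJT_0\cong\bigoplus_{s(e)=v}t(e)T_0$, we have $\chi(\Delta'_v,N)=0$ for $\Gamma$-modules $N$, and $\chi(\Delta'_v,\Sigma_{w,0})=(1-A_E)_{v,w}$. Hence
$$\det\chi=\det(1-A_E)\,(\det C_\Gamma)^{-1}.$$
Comparing with (5.2) completes the proof. ∎

The Cartan determinant conjecture predicts that $\det C_\Gamma=1$ for every such $\Gamma$.

**Corollary 5.4.** *Let $E$ and $F$ be strongly connected graphs that are not cycles. Each of the following conditions implies the next:*

1. *the edge shifts of $E$ and $F$ are flow equivalent;*
2. *$L_k(E)$ and $L_k(F)$ are Morita equivalent;*
3. *$\widehat L_k(E)$ and $\widehat L_k(F)$ are Morita equivalent.*

*If the Cartan determinant conjecture holds for split $k$-algebras, then the three conditions are equivalent.*

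*Proof.* The first implication is proved in [ALPS], and the second is Proposition 5.2. By Franks' theorem [Fr], $\operatorname{coker}(1-A_E^\top)$ and $\det(1-A_E)$ form a complete flow invariant of such graphs. So the last claim follows from Theorem 5.3. ∎

## 6. Duality theorem

Since $k[[E^{\rm op}]]=k[[E]]^{\rm op}$, a $k[[E]]$-$k[[F]]$-bimodule $Q$ is also a $k[[F^{\rm op}]]$-$k[[E^{\rm op}]]$-bimodule. We denote the latter by $Q^{\rm op}$.

**Theorem 6.1.** *Assume that every cycle of $E$ has an entrance and every cycle of $F$ has an exit. Then*
$$X=Q\otimes\widehat L_k(F)\longmapsto X^\dagger:=Q^{\rm op}\otimes\widehat L_k(E^{\rm op})$$
*defines an additive equivalence from the correspondences $\widehat L_k(E)\to\widehat L_k(F)$ to the correspondences $\widehat L_k(F^{\rm op})\to\widehat L_k(E^{\rm op})$. It satisfies $X^{\dagger\dagger}\cong X$, and $(X\otimes X')^\dagger\cong X'^\dagger\otimes X^\dagger$ whenever all terms are defined.*

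*In particular, for graphs whose cycles all have entrances and exits, edge reversal is an involutive anti-equivalence of the category of completed Leavitt path algebras and isomorphism classes of correspondences.*

*Proof.* Theorem 4.2 applies both to $(E,F)$ and to $(F^{\rm op},E^{\rm op})$. The assignment $Q\mapsto Q^{\rm op}$ is a bijection between the two classes of bimodules. It preserves germs because, by Lemma 3.5, the families $QK^m$ and $J^mQ$ are mutually cofinal. It is involutive and reverses tensor products, so the formulas follow from Proposition 3.3. ∎

For Morita equivalences, the duality already holds before completion.

**Corollary 6.2.** *Assume that all cycles of $E$ and $F$ have exits. If $L_k(E)$ and $L_k(F)$ are Morita equivalent, then so are $L_k(E^{\rm op})$ and $L_k(F^{\rm op})$.*

*Proof.* Take $Q$ and $P$ from Theorem 4.7 and Lemma 5.1. The left $kF$-module $P\subseteq Q^\vee$ is projective, since $kF$ is hereditary. It is finitely generated, since $PI\subseteq Q^\vee I\subseteq P$, where $Q^\vee I$ is finitely generated and $P/PI$ is finite-dimensional.

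Furthermore, $P\otimes J\to P$ is injective and $K^BP\subseteq PJ$. So $P^{\rm op}$ is regular, and by symmetry so is $Q^{\rm op}$. Their tensor products are $I^{\rm op}$ and $I'^{\rm op}$, which induce the identity correspondences. ∎

**Example 6.3.** Let $\pi\colon F\hookrightarrow E$ be an admissible inclusion in the sense of [HT], with $E$ and $F$ as in Theorem 6.1. Every edge ending in $F$ then belongs to $F$. The contravariantly induced surjection $\pi^*\colon\widehat L_k(E)\to\widehat L_k(F)$ kills all vertices and edges outside $F$. It is induced by the bimodule
$$Q=k[[F]]=\bigoplus_{v\in F^0}k[[E]]\,v.$$
The reversed inclusion $\pi^{\rm op}\colon F^{\rm op}\to E^{\rm op}$ is a morphism in $RMIPG$, and $Q^{\rm op}$ is its bimodule from Example 3.2. Therefore, $(\pi^*)^\dagger$ is covariantly induced by $\pi^{\rm op}$. The two kinds of arrows in the mixed-pullback theorem of [HT] are thus dual instances of one construction.
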